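\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainlemma}{Main Lemma}

\newcommand{\Tc}{\mathcal{T}}
\newcommand{\co}[1]{\overline{#1}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\topn}{top}
\DeclareMathOperator{\primal}{primal}

\title{A Short Proof that $k$-Lean Tree Decompositions\\ Can Be Computed in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Korhonen proved that a $k$-lean tree decomposition of a graph with $n$ vertices and $m$ edges can be computed deterministically in $k^{O(k^2)}n+O(m)$ time.
We give a much shorter proof with the same running time.
The center of the original algorithm consists of four passes that rely on tangles, branchwidth, and several variants of well-linkedness.
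We replace them by one pass: having collapsed well-linked sets of edges until a single hyperedge is left, we undo the collapses one at a time and split along balanced separations as they appear.
Apart from textbook facts, the only result used without proof is the Nagamochi--Ibaraki sparsifier.
\end{abstract}

\section{Introduction}
Can a graph be decomposed along its separators of size less than $k$ in linear time, for every fixed $k$?
The question goes back to Aho, Hopcroft, and Ullman~\cite{AHU74}, and for decades it was answered only for small values of $k$ (see e.g.~\cite{HT73,Kos24}).
Korhonen~\cite{Kor25} gave an answer for all $k$ by computing a $k$-lean tree decomposition.
From it he obtained, by short reductions, linear-time algorithms for $k$-edge-connected components, $k$-Gomory--Hu trees, and $k$-vertex connectivity.
The proof of his main theorem is long, and the purpose of this paper is to give a simpler one.

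\paragraph{Lean tree decompositions.}
A \emph{tree decomposition} $(T,\beta)$ of a graph $G$ assigns a \emph{bag} $\beta(t)\subseteq V(G)$ to each node of a tree $T$, in such a way that every edge lies inside a bag and the bags containing any given vertex form a non-empty subtree.
The \emph{adhesion} of a tree edge $xy$ is $\beta(x)\cap\beta(y)$.
The decomposition is \emph{$k$-lean} if its adhesions have fewer than $k$ vertices and the following holds for all nodes $t_1,t_2$, possibly equal, and all $X_1\subseteq\beta(t_1)$ and $X_2\subseteq\beta(t_2)$: if fewer than $\min(k,|X_1|,|X_2|)$ vertices suffice to meet all $X_1$--$X_2$ paths, then some adhesion on the $t_1$--$t_2$ path of $T$ is a smallest set meeting them.

\begin{restatable}[Korhonen~\cite{Kor25}]{theorem}{maintheorem}\label{thm:main}
For every $k\ge1$, a $k$-lean tree decomposition of a graph with $n$ vertices and $m$ edges can be computed by a deterministic algorithm, uniform in $k$, in $k^{O(k^2)}n+O(m)$ time.
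\end{restatable}

\paragraph{Earlier work.}
Lean tree decompositions are due to Thomas~\cite{Tho90}.
Bellenbaum and Diestel~\cite{BD02} found a short existence proof, which Carmesin, Diestel, Hamann, and Hundertmark~\cite{CDHH14} carried over to the $k$-lean version.
Most algorithmic work concerns the weaker \emph{unbreakable} decompositions~\cite{CLPPS19,CKL21,ALLLS25}, which constrain each bag separately.
For these, Anand, Lee, Long, and Saranurak~\cite{ALLS26} recently gave an algorithm that is simpler than Korhonen's.
It is randomized, takes $k^{O(k)}m\log^{O(1)}n$ time, and produces adhesions of size up to $4k$, so it does not give Theorem~\ref{thm:main}.
We know of no earlier proof of the theorem other than the original.

\paragraph{Our techniques.}
We keep the frame of~\cite{Kor25}.
A recursion in the style of Bodlaender~\cite{Bod96} supplies a rough decomposition.
With its help the graph is split into unbreakable parts along separations whose two sides are well-linked, a notion rooted in~\cite{RS91}.
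The parts are then decomposed separately and the results are glued.

Most of the difficulty lies in the splitting, and this is where our proof is new.
Korhonen repairs the rough decomposition in stages.
We use it only to fix an order in which the graph is revealed, and we keep the revealed graph split into unbreakable parts throughout.
A preliminary cut along cliques lets us find the necessary splits by local search.
These two steps (Sections~\ref{sec:undo} and~\ref{sec:tidy}) replace Sections~10--13 of the arXiv version of~\cite{Kor25} and most of the theory supporting them.
We need no tangles, branchwidth duality, or superbranch decompositions, and only one notion of well-linkedness.

The remaining steps (Sections~\ref{sec:shrink}, \ref{sec:collapse}, \ref{sec:glue}, and~\ref{sec:lean}) follow the ideas of~\cite{Kor25}.
We give shortened but complete proofs of them, and use no statement of~\cite{Kor25} as a black box.

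\paragraph{Organization of the paper.}
Section~\ref{sec:overview} explains the idea and Section~\ref{sec:prelim} fixes notation.
Section~\ref{sec:roadmap} derives the theorem from six main lemmas, and each later section proves one of them.

\section{Overview}\label{sec:overview}
The recursion hands us a \emph{guide}: a tree decomposition whose adhesions have size $O(k)$ and whose bags cannot be broken into two large pieces by fewer than $k$ vertices.
We want to split the graph along separations of order less than $k$ with two well-linked sides, until no part has a separation of order less than $k$ with two large sides.
As observed in~\cite{Kor25}, such splits always exist.
If ``large'' is measured by a threshold that at least doubles with the order, then a separation of least order with two large sides has two well-linked sides.
The problem is to find these separations in linear total time.

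\paragraph{Collapsing and undoing.}
Going up the guide, we repeatedly replace a well-linked and unbreakable set $F$ of hyperedges by a single hyperedge, until only one is left.
We then undo these collapses in reverse order.
Because $F$ is well-linked, all splits made so far stay valid when $F$ is restored.
The part that receives $F$ consists of two unbreakable sets, the old hyperedges and $F$.
At most one split is needed to separate these two sets.
After it, every separation of order less than $k$ has a side of bounded size, and a local search near the new hyperedges finds the remaining splits.
This pass never tests well-linkedness, which always follows from the sizes of the two sides.

\paragraph{Parallel components.}
Local search would miss a side consisting of many tiny components attached to the same vertices of high degree.
However, once the subtrees of the guide are made connected, almost all such components appear as sibling subtrees.
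Their common neighbors cannot be separated by fewer than $k$ vertices, so we may turn them into a clique and cut there in advance.
Afterwards, deleting fewer than $k$ vertices leaves only $O(k^4)$ components, and it is enough to search for connected sides.

\section{Preliminaries}\label{sec:prelim}
We work on a word RAM, using only lists, arrays, and radix sort.
The integer $k\ge1$ is the same throughout, and $k^{O(\cdot)}$ stands for $\max(k,2)^{O(\cdot)}$.
Graphs are simple, components are vertex sets, and $N(D)$ and $N[D]$ are the open and closed neighborhoods of a set $D$.
We write $\|G\|=|V(G)|+|E(G)|$, and $\|\Tc\|=|V(T)|+\sum_t|\beta(t)|$ for a tree decomposition $\Tc=(T,\beta)$.

\subsection{Cuts and tree decompositions}
A \emph{cut} of $G$ is a pair $(A,B)$ with $A\cup B=V(G)$ and no edge between $A\setminus B$ and $B\setminus A$.
Its \emph{separator} is $A\cap B$ and its \emph{order} is $\ord(A,B)=|A\cap B|$.
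For cuts $(A,B)$ and $(C,D)$, the two pairs on the left below are cuts, and counting each vertex gives
\begin{equation}\label{eq:corner}
\ord(A\cap C,B\cup D)+\ord(A\cup C,B\cap D)=\ord(A,B)+\ord(C,D).
\end{equation}
We write $G\langle C,D\rangle$ for the graph $G[C]$ with $C\cap D$ completed to a clique.
A set $W\subseteq V(G)$ is \emph{$s$-unbreakable} if every cut $(A,B)$ of order $<k$ has $|A\cap W|<s$ or $|B\cap W|<s$.
The graph is $s$-unbreakable if $V(G)$ is.

A \emph{witness} for a tree decomposition is a tuple $(A,B,t_1,t_2)$, where $(A,B)$ is a cut of some order $\ell<k$, such that $A\cap\beta(t_1)$, $B\cap\beta(t_2)$, and all adhesions on the $t_1$--$t_2$ path have more than $\ell$ vertices.
Each of these adhesions separates $\beta(t_1)$ from $\beta(t_2)$.
Hence a decomposition with adhesions of size $<k$ is $k$-lean exactly when it has no witness.
In that case its bags are $k$-unbreakable.

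In a rooted tree decomposition, $\topn(v)$ is the highest node whose bag contains $v$, and $\sigma(t)$ is the adhesion between $t$ and its parent (empty at the root).
We let $V_t$ be the set of vertices $v$ with $\topn(v)$ in the subtree of $t$.
Then $N(V_t)\subseteq\sigma(t)$, and the sets $V_t$ of incomparable nodes are disjoint and non-adjacent.
If the vertices of a set pairwise share a bag, then the deepest of their top nodes has the whole set in its bag.
After $O(\|\Tc\|)$ preprocessing, such a bag is therefore found in time linear in the size of the set.

Two vertices are \emph{inseparable} if no cut $(A,B)$ of order $<k$ has one of them in $A\setminus B$ and the other in $B\setminus A$.
They then share a bag in every tree decomposition with adhesions of size $<k$.
Thus adding edges between inseparable vertices changes neither the cuts of order $<k$ nor the $k$-lean tree decompositions.

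\subsection{Hypergraphs}\label{sec:hyper}
A \emph{hypergraph} $H$ is a finite family $E(H)$ of vertex sets, called hyperedges, which may be empty or repeated.
All our hyperedges have at most $4k$ vertices.
The graph $\primal(H)$ is obtained by turning each hyperedge into a clique.
For $X\subseteq E(H)$, let $V(X)$ be the union of its members, and put
\[\co X=E(H)\setminus X,\qquad \partial X=V(X)\cap V(\co X),\qquad \lambda(X)=|\partial X|.\]
We call $\partial X$ the \emph{border} of $X$.
The function $\lambda$ is symmetric and submodular.
A set $F\subseteq E(H)$ is
\begin{itemize}
\item \emph{well-linked} if it has no partition into $F_1,F_2$ with $\lambda(F_1),\lambda(F_2)<\lambda(F)$;
\item \emph{$s$-unbreakable} if every $Y\subseteq E(H)$ with $\lambda(Y)<k$ has $|F\cap Y|<s$ or $|F\setminus Y|<s$.
\end{itemize}
The hypergraph is $s$-unbreakable if $E(H)$ is.
Note that here we count hyperedges, not vertices.

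For a vertex set $S$, the \emph{$S$-bridges} are the classes of the equivalence relation on $E(H)$ generated by sharing a vertex outside $S$.
A set $X$ is a union of $S$-bridges if and only if $\partial X\subseteq S$.
We call $X$ \emph{connected} if it is a single $\partial X$-bridge.
Every $S$-bridge is connected.

\paragraph{Collapsing.}
To \emph{collapse} a non-empty set $X$ is to replace it by one new hyperedge $e_X$ with vertex set $\partial X$.
The result is denoted by $H/X$.
Each subset of $E(H/X)$ \emph{expands} to a subset of $E(H)$ with the same border, by putting $X$ in place of $e_X$.
Consequently, collapsing keeps an $s$-unbreakable hypergraph $s$-unbreakable and does not increase the number of $S$-bridges.
For a set $F$ disjoint from $X$, it preserves $s$-unbreakability, and it affects neither $\partial F$ nor whether $F$ is well-linked or connected.

\paragraph{Splitting.}
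A set $X$ is a \emph{split} of $H$ if $\lambda(X)<k$ and each of $X$ and $\co X$ is well-linked and has at least two members.
Splitting along $X$ replaces $H$ by $H/X$ and $H/\co X$, and we record the two new hyperedges as a pair.
A \emph{splitting} of $H$ is a family of hypergraphs, its \emph{parts}, obtained by doing this repeatedly.
After $q\ge1$ splits there are $q+1$ parts, each with at least three hyperedges, and $|E(H)|+2q$ hyperedges in all.
So $q\le|E(H)|$.

We store each part as its vertex--hyperedge incidence graph, with its own copies of the vertices and a count of its hyperedges, and each hyperedge points to its part.
Given $X$, we can then compute $\partial X$ by comparing degrees, collapse $X$, undo that collapse, or split along $X$, each in $O(k|X|)$ time.

\subsection{Sparsification and local search}
\begin{lemma}[Nagamochi and Ibaraki~\cite{NI92,NI08}]\label{lem:ni}
Given a graph $G$ and an integer $p\ge1$, one can find in $O(\|G\|)$ time a spanning subgraph with at most $p|V(G)|$ edges in which the ends of every omitted edge are joined by $p$ internally disjoint paths.
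\end{lemma}

The next enumeration is standard; compare~\cite{FV12,Kor25}.

\begin{lemma}\label{lem:local}
Let $G$ be stored by adjacency lists.
Given $s\ge2$, $b\ge1$, and a set $U$ of at most $s$ vertices, one can list in $s^{O(b)}$ time all sets $D\supseteq U$ such that $|N[D]|\le s$, $|N(D)|<b$, and every component of $G[D]$ meets $U$.
\end{lemma}
\begin{proof}
A breadth-first search from $U$ that scans the vertices of $D$ and skips all others discovers exactly $N[D]$.
It is determined by the positions of the skipped vertices in the order of discovery.
Try all choices of fewer than $b$ positions among the first $s$, and abort a search when it has discovered more than $s$ vertices.
\end{proof}

We also apply this to incidence graphs.
Let $Z\supseteq U$ be a union of $S$-bridges that each meet a given set $U$ of hyperedges, where $|S|<b$ and $|Z|\le s$.
Then $D=Z\cup(V(Z)\setminus S)$ satisfies the lemma with $(4k+1)s$ in place of $s$.
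So in $(ks)^{O(b)}$ time we obtain a list containing all such $Z$.

\section{Roadmap}\label{sec:roadmap}
We now state the six main lemmas and deduce the theorem.
We use the constants
\[\mu=10k^4,\qquad f(i)=(2\mu)^{i+2},\qquad g=f(k)=k^{O(k)}.\]

\subsection{Obtaining a guide}
A \emph{guide} of $G$ is a rooted tree decomposition whose adhesions have at most $4k$ vertices and whose bags are $4k$-unbreakable in $G$.

\begin{restatable}{mainlemma}{mlshrink}\label{ml:shrink}
Let $G$ have $n\ge1$ vertices and at most $kn$ edges.
In $k^{O(1)}n$ time one can compute a graph $G'$ with at most $(1-\frac{1}{32k^3})n$ vertices such that any $k$-lean tree decomposition $\Tc'$ of $G'$ can be turned into a guide of $G$ in $O(\|G\|+\|\Tc'\|)$ time.
\end{restatable}

A guide is \emph{tidy} if for every node $t$,
\begin{enumerate}
\item[(T1)] $V_t$ is non-empty, $G[V_t]$ is connected, and $N(V_t)=\sigma(t)$; and
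\item[(T2)] for every vertex set $Q$, at most $k|Q|^2$ children $c$ of $t$ have $\sigma(c)\subseteq Q$.
\end{enumerate}
To \emph{cut $G$ along a clique} is to replace it by $G[C]$ and $G[D]$, where $(C,D)$ is a cut whose separator is a clique.
The clique may have any size, including zero.

\begin{restatable}{mainlemma}{mltidy}\label{ml:tidy}
Given $G$ and a guide $\Tc$, in $O(\|\Tc\|)+k^{O(1)}\|G\|$ time one can add edges between inseparable vertices, cut the result repeatedly along cliques, and compute a tidy guide of each resulting graph.
These graphs, guides, and cliques have total size $k^{O(1)}\|G\|$.
\end{restatable}

\subsection{From a guide to unbreakable parts}
A \emph{collapse sequence} of a hypergraph $H_0$ is a sequence $F_1,\dots,F_p$, defining hypergraphs $H_j=H_{j-1}/F_j$, such that $H_p$ has one hyperedge and each $F_j$ is a non-empty, well-linked, $g$-unbreakable set in $H_{j-1}$ with $\lambda(F_j)\le4k$.
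Its \emph{size} is $\sum_j|F_j|$.
A hypergraph has \emph{few bridges} if it has at most $\mu$ $S$-bridges whenever $|S|<k$.

\begin{restatable}{mainlemma}{mlcollapse}\label{ml:collapse}
Let $G$ have at least one edge and a tidy guide $\Tc$, and let $H_0$ be the hypergraph formed by its edges.
Then $H_0$ has few bridges, and a collapse sequence of $H_0$ can be computed in $2^{O(k)}(\|G\|+\|\Tc\|)$ time.
\end{restatable}

The next lemma is the center of the proof.

\begin{restatable}{mainlemma}{mlundo}\label{ml:undo}
Given a hypergraph $H_0$ with few bridges and a collapse sequence of size $L$, one can compute a splitting of $H_0$ into $g$-unbreakable parts in $k^{O(k^2)}L$ time.
\end{restatable}

\subsection{From unbreakable parts to a lean decomposition}
Let $(C,D)$ be a cut of $G$ with separator $S$, and let $\Tc_C$ and $\Tc_D$ be tree decompositions of $G\langle C,D\rangle$ and $G\langle D,C\rangle$.
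To \emph{glue} them, choose nodes $x$ of $\Tc_C$ and $y$ of $\Tc_D$ whose bags contain the clique $S$, and add the edge $xy$.
If $|S|\ge k$, contract this edge and unite the two bags.
The result is a tree decomposition of $G$.

\begin{restatable}{mainlemma}{mlglue}\label{ml:glue}
Gluing $k$-lean decompositions $\Tc_C$ and $\Tc_D$ gives a $k$-lean decomposition of $G$ if
\begin{enumerate}
\item[(a)] $C\cap D$ is a clique of $G$, or
\item[(b)] $G=\primal(H)$ and $(C,D)=(V(X),V(\co X))$ for a split $X$ of $H$.
\end{enumerate}
\end{restatable}

In case (b) the two smaller graphs are $\primal(H/\co X)$ and $\primal(H/X)$.

\begin{restatable}{mainlemma}{mllean}\label{ml:lean}
Given $s>k$ and an $s$-unbreakable graph $G$, a $k$-lean tree decomposition of $G$ can be computed in $s^{O(k)}\|G\|$ time.
\end{restatable}

\subsection{Putting things together}
\maintheorem*
\begin{proof}
Suppose first that a guide $\Tc$ of $G$ is given.
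Apply Main Lemma~\ref{ml:tidy}.
The resulting graphs are connected, and those with one vertex need only one bag.
To each of the others apply Main Lemmas~\ref{ml:collapse} and~\ref{ml:undo}.
For every part $H$ obtained, the graph $\primal(H)$ is $5kg$-unbreakable.
Indeed, given a cut $(A,B)$ of order $<k$, let $Y$ consist of the hyperedges contained in $A$.
Then $\partial Y\subseteq A\cap B$, so one of $Y,\co Y$ has fewer than $g$ members, and they cover $A\setminus B$ and $B\setminus A$, respectively.

Apply Main Lemma~\ref{ml:lean} to these primal graphs, whose total size is $k^{O(1)}\|G\|$.
For each recorded pair of hyperedges, find bags containing them in the decompositions of their two parts, and join these bags.
Then do the same for the cliques along which we cut, and contract the joining edges whose adhesion has size at least $k$.
This amounts to gluing along all splits and cliques in reverse order, so by Main Lemma~\ref{ml:glue} it yields a $k$-lean tree decomposition of $G$.
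The time is $O(\|\Tc\|)+k^{O(k^2)}\|G\|$, and the output has size $k^{O(k^2)}\|G\|$ regardless of $\|\Tc\|$.

The full algorithm is recursive.
For $n=0$ it returns one empty bag.
Otherwise it applies Lemma~\ref{lem:ni} with $p=k$, which leaves at most $kn$ edges and does not change the $k$-lean decompositions.
It then recurses on the graph $G'$ of Main Lemma~\ref{ml:shrink}, turns the answer into a guide, and proceeds as above.
The first sparsification takes $O(n+m)$ time.
A call on $n'$ vertices takes $k^{O(k^2)}n'$ further time, including the sparsification of $G'$.
The values of $n'$ decrease geometrically and sum to at most $32k^3n$.
\end{proof}

\section{Bodlaender's recursion}\label{sec:shrink}
We follow the adaptation of~\cite{Bod96} in~\cite{Kor25}.
Since a guide may have adhesions of size $4k$, the second case can simply delete vertices.

\mlshrink*
\begin{proof}
Compute a maximal matching $M$.

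\emph{Case 1: $|M|\ge n/(32k^3)$.}
Let $G'$ arise by contracting $M$, and let $\pi\colon V(G)\to V(G')$ be the contraction map.
Replace the bags of $\Tc'$ by their preimages.
This gives a tree decomposition of $G$ with adhesions of size $<2k$.
For a cut $(A,B)$ of $G$, the pair $(\pi(A),\pi(B))$ is a cut of $G'$ with separator $\pi(A\cap B)$.
The bags of $\Tc'$ are $k$-unbreakable and $\pi$ is at most two-to-one, so the new bags are $2k$-unbreakable.

\emph{Case 2: $|M|<n/(32k^3)$.}
The set $U$ of matched vertices meets every edge and has size less than $n/(16k^3)$.
Let $I$ be the set of vertices outside $U$ of degree at most $4k$.
At most $n/4$ vertices lie outside $U\cup I$.
Let $J$ be the graph on $U$ in which two vertices are adjacent if they have a common neighbor in $I$; we build it, with the lists of common neighbors, by radix sort.
Let $J'$ be the subgraph of $J$ given by Lemma~\ref{lem:ni} with $p=4k^2$.
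For each edge of $J'$, mark $k$ common neighbors of its ends in $I$, or all of them if there are fewer.
This marks at most $4k^3|U|<n/4$ vertices.
Obtain $G'$ by deleting the unmarked vertices of $I$, of which there are at least $n/4$.

We claim that any two neighbors $x,y$ of a deleted vertex are inseparable in $G'$.
If $xy\in E(J')$, they have $k$ marked common neighbors.
Otherwise $J'$ has $4k^2$ internally disjoint $x$--$y$ paths, each with at least two edges.
Route each of their edges through a marked vertex, obtaining $4k^2$ walks in $G'$.
A vertex of $U\setminus\{x,y\}$ lies on at most one walk.
A marked vertex lies on at most $4k$ walks, because it is adjacent to an inner vertex of each corresponding path.
So fewer than $k$ vertices other than $x,y$ cannot meet all the walks, which proves the claim.

Hence for every deleted vertex $v$, some bag of $\Tc'$ contains $N(v)$.
Attach to it a leaf with bag $N[v]$.
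The new adhesions have size at most $4k$, and the new bags are $4k$-unbreakable because they have at most $4k+1$ vertices.
The old bags remain $k$-unbreakable because cuts of $G$ restrict to cuts of $G'$.
\end{proof}

\section{Tidy guides}\label{sec:tidy}
Property (T1) is a familiar normal form~\cite{BP16,CKL21}.
For (T2) we add edges, much as in Bodlaender's improved graph~\cite{Bod96}, and cut along the cliques that appear.

\mltidy*
\begin{proof}
\emph{Obtaining (T1).}
Let $\mathcal C$ be the family of all components of the graphs $G[V_t]$.
Any two members are nested, or are disjoint and non-adjacent.
So $\mathcal C$ is a forest under inclusion, with one tree for each component of $G$.
Put $P_t=\{v:\topn(v)=t\}$.
For $C\in\mathcal C$, let $t$ be the lowest node with $C\subseteq V_t$; we say that $C$ is \emph{created} at $t$.
Then $C$ is a component of $G[V_t]$ that meets $P_t$, and its children are the components of $G[C\setminus P_t]$.
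In particular $|\mathcal C|\le|V(G)|$.
Give $C$ the bag $(C\cap P_t)\cup N(C)$, and note that this is a subset of $\beta(t)$ and that $N(C)\subseteq\sigma(t)$.

A vertex $v$ is in the bag of the smallest member $C_v$ containing it, and in the bags of the members $C$ with $v\in N(C)$.
These form a subtree with top $C_v$.
An edge $uv$ lies in the bag of the smaller of $C_u,C_v$.
Thus each tree is a guide of a component of $G$, and it satisfies (T1).
We cut the components apart along empty cliques.

To compute the forest, process $T$ bottom-up.
When a member $C$ with $N(C)\ne\emptyset$ is created, file it at the deepest top node of a vertex in $N(C)$.
The members created at $t$ correspond to the components of the graph consisting of $G[P_t]$ and, for each $C$ filed at $t$, one vertex adjacent to $N(C)\cap P_t$.
Their neighborhoods are read off from the edges at $P_t$ and the neighborhoods of their children.
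This takes $O(\|\Tc\|+k\|G\|)$ time.

\emph{Obtaining (T2).}
From now on the notation refers to one of the new guides.
Call a pair of vertices \emph{popular at $t$} if it lies in $\sigma(c)$ for at least $k$ children $c$ of $t$.
By (T1) the pair is joined by a path through each of these disjoint sets $V_c$, so it is inseparable.
Find all popular pairs by radix sort and add them as edges.
They lie inside bags, so we still have a guide satisfying (T1).

Delete the tree edge between $t$ and a child $c$ whenever all pairs in $\sigma(c)$ are popular at $t$, and cut the graph along the clique $\sigma(c)$.
Each remaining subtree is a tree decomposition of one resulting graph $G'$.
Everything beyond a deleted tree edge is attached to $G'$ along a clique.
A cut of $G'$ therefore extends to the whole graph with the same separator, so the bags are $4k$-unbreakable in $G'$.
Likewise, a path between vertices of $G'$ can be shortened to a path in $G'$ on a subset of its vertices, so (T1) is inherited.
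Finally, the adhesion of every remaining child of $t$ contains a pair that is not popular at $t$.
At most $(k-1)\binom{|Q|}{2}$ of these adhesions lie in a given set $Q$, which gives (T2).
\end{proof}

\section{Collapsing well-linked sets}\label{sec:collapse}
This section corresponds to the bottom-up pass of~\cite{Kor25}, which is also the source of the following lemma.

\begin{lemma}\label{lem:partition}
A non-empty set $X$ of hyperedges with $\lambda(X)\le4k$ can be partitioned, in $2^{O(k)}|X|$ time, into at most $16^k$ non-empty well-linked sets $F$ with $\lambda(F)\le4k$.
\end{lemma}
\begin{proof}
If $X$ is not well-linked, partition it into two sets with smaller borders and recurse on both.
The depth is at most $4k$, so it remains to find such a partition.
Let $K=\partial X$.
A partition $X_1,X_2$ of $X$ gives the cut $(A,B)=(V(X_1),V(X_2))$ of $\primal(X)$, and
\[\lambda(X_1)=\ord(A,B)+|K\setminus B|,\qquad \lambda(X_2)=\ord(A,B)+|K\setminus A|.\]
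Conversely, any cut $(A,B)$ of $\primal(X)$ gives a partition satisfying these relations with ``$\le$'', by letting $X_1$ consist of the hyperedges inside $A$.
So we need a cut of order less than $\min(|A\cap K|,|B\cap K|)$.
For each of the $3^{|K|}$ possibilities for $(A\cap K,B\cap K)$, compute a minimum separator between the two sets with at most $4k$ augmenting paths.
\end{proof}

\mlcollapse*
\begin{proof}
\emph{Few bridges.}
Let $S\subseteq V(G)$ with $|S|<k$.
As $G$ is connected, we may assume $S\ne\emptyset$.
There is one $S$-bridge for each edge inside $S$ and one for each component of $G-S$.
Fewer than $8k$ components meet any one bag, since otherwise two groups of $4k$ of them would contradict its unbreakability.

Consider a component $D$ that avoids $\beta(\topn(v))$ for all $v\in S$.
Choose $v\in N(D)$ with $t=\topn(v)$ deepest.
A neighbor of $v$ in $D$ is not in $\beta(t)$, so it lies in $V_c$ for a child $c$ of $t$.
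Since $D$ avoids $\sigma(c)$, we have $D\subseteq V_c$.
By the choice of $v$, no vertex of $N(D)$ lies in $V_c$.
So (T1) gives $D=V_c$ and $\sigma(c)=N(D)\subseteq S$.
By (T2) there are at most $k^3$ such children for each $v$.
Altogether there are at most $k^2+k(8k+k^3)\le\mu$ bridges.

\emph{The collapse sequence.}
Let $E_t$ be the set of edges with an end in $V_t$, so that $\partial E_t\subseteq\sigma(t)$.
It is the disjoint union of the sets $E_c$ of the children of $t$ and some edges inside $\beta(t)$.
We process the nodes bottom-up, and at $t$ reduce $E_t$ to at most $16^k$ hyperedges.
When we reach $t$, let $M_t$ be the set of current hyperedges that expands to $E_t$.
Partition $M_t$ by Lemma~\ref{lem:partition} and collapse the resulting sets one after another.
At the root $\lambda(M_t)=0$, so $M_t$ is well-linked and one hyperedge remains.
The running time follows from $\sum_t|M_t|\le|E(G)|+16^k|V(T)|$.

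It remains to show that $M_t$, and hence each of its subsets, is $g$-unbreakable.
Let $Y$ be a set of current hyperedges with $\lambda(Y)<k$, and let $Y^*\subseteq E(G)$ be its expansion.
Then $(V(Y^*),V(\co{Y^*}))$ is a cut of $G$ of order $<k$.
Replacing $Y$ by its complement if necessary, the set $Q=V(Y^*)\cap\beta(t)$ has fewer than $4k$ vertices.
Thus $Y^*$ has fewer than $16k^2$ edges inside $\beta(t)$.
Suppose that $Y^*$ meets $E_c$ for a child $c$.
Either $V_c$ meets $\partial Y$, which happens for fewer than $k$ children, or (T1) gives $E_c\subseteq Y^*$ and $\sigma(c)\subseteq Q$, which by (T2) happens for at most $16k^3$ children.
Hence $|Y\cap M_t|<16k^2+16^k(k+16k^3)\le g$.
\end{proof}

\section{Undoing the collapses}\label{sec:undo}
To prove Main Lemma~\ref{ml:undo}, we show that old splits survive when a collapse is undone, and then how to find new ones.

\subsection{Keeping the old splits}
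The first lemma contains the uncrossing and transitivity properties of well-linked sets used in~\cite{Kor25}.

\begin{lemma}\label{lem:uncross}
Let $F$ be a non-empty well-linked set in $H$.
\begin{enumerate}
\item[(a)] If $H/F$ is $g$-unbreakable, then $\co F$ is $g$-unbreakable in $H$.
\item[(b)] Every well-linked set of $H/F$ expands to a well-linked set of $H$.
\item[(c)] Replacing $e_F$ by $F$ in a splitting of $H/F$ gives a splitting of $H$.
\end{enumerate}
\end{lemma}
\begin{proof}
Submodularity, applied to $F$ and $Y$ and to $F$ and $\co Y$, gives
\begin{align*}
\lambda(F\cap Y)\ge\lambda(F)&\ \Longrightarrow\ \lambda(Y\cup F)\le\lambda(Y),\\
\lambda(F\setminus Y)\ge\lambda(F)&\ \Longrightarrow\ \lambda(Y\setminus F)\le\lambda(Y).
\end{align*}
For each $Y$ one of the two premises holds.
Both $Y\cup F$ and $Y\setminus F$ are expansions of sets of $H/F$ and agree with $Y$ on $\co F$.
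This proves (a).

In (b) only an expansion $X\supseteq F$ needs an argument.
Suppose it has a partition $Y_1,Y_2$ with $\lambda(Y_1),\lambda(Y_2)<\lambda(X)$.
By symmetry we may assume that $F\cap Y_1=F\setminus Y_2$ has a border of size at least $\lambda(F)$.
Then $Y_1\cup F$ and $Y_2\setminus F$ form another such partition.
This one comes from $H/F$, a contradiction.

For (c), use induction on the number of splits.
Let the first split have sides $X\ni e_F$ and $R$.
By (b), $R$ is a split of $H$.
One of the resulting hypergraphs is $H/\co R=(H/F)/X$.
In the other, $H/R$, the set $F$ is well-linked and $(H/R)/F=(H/F)/R$, so the induction hypothesis applies.
\end{proof}

\subsection{Finding new splits}
All our splits are certified by the following observation from the overview of~\cite{Kor25}.

\begin{lemma}\label{lem:balanced}
Let $h\ge1$, $\lambda(X)<k$, and $|X|,|\co X|\ge2h$.
If every $Y$ with $\lambda(Y)<\lambda(X)$ has $\min(|Y|,|\co Y|)<h$, then $X$ is a split.
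\end{lemma}
\begin{proof}
In a partition of $X$ or of $\co X$ into two sets, the larger set $Y$ has $|Y|,|\co Y|\ge h$, and so $\lambda(Y)\ge\lambda(X)$.
\end{proof}

\begin{lemma}\label{lem:two}
Let $F\ne\emptyset$ and $\co F$ both be $g$-unbreakable in $H$, and let $\lambda(F)\le4k$.
In $k^{O(k^2)}|F|$ time one can perform at most one split so that all resulting parts are $6g$-unbreakable.
\end{lemma}
\begin{proof}
If $|F|<5g$ or $|\co F|<5g$, then $H$ is already $6g$-unbreakable.
Otherwise, call a set $Y$ \emph{close} if $\lambda(Y)<k$, $|F\setminus Y|<g$, and $|Y\setminus F|<g$.
Whenever $\lambda(Y)<k$, one of $Y,\co Y$ has fewer than $g$ members of $F$, and one has fewer than $g$ members of $\co F$.
Hence either $\min(|Y|,|\co Y|)<2g$, or one of $Y,\co Y$ is close.
If there is no close set, we are therefore done.
If there is, let $Y$ be one with $\lambda(Y)$ minimum.
Since $|Y|,|\co Y|\ge4g$, Lemma~\ref{lem:balanced} with $h=2g$ shows that $Y$ is a split.
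All but at most $g$ hyperedges of $H/\co Y$ belong to $F$, and all but at most $g$ hyperedges of $H/Y$ belong to $\co F$.
So both parts are $2g$-unbreakable.

We find such a set by searching for its symmetric difference with $F$.
Put $S=\partial F\cup\partial Y$ and $K=\partial F\setminus\partial Y$.
The set $F\triangle Y$ has fewer than $2g$ members and is a union of $S$-bridges.
Let $U$ consist of its members that meet $K$, and let $Z\subseteq F\triangle Y$ be the union of the $S$-bridges that meet $U$.
Then $F\triangle Z$ is a union of $S$-bridges and agrees with $Y$ on all hyperedges meeting $K$.
Its border thus lies in $S\setminus K=\partial Y$, so it is also a close set of minimum border size.

The hyperedges containing a vertex $v\in K$ are all in $Y$ or all in $\co Y$.
Among them, the members of $U$ are therefore exactly those in $\co F$ or exactly those in $F$.
This leaves three options for each vertex of $\partial F$, and at most $3^{4k}$ candidates for $U$.
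Each candidate is built, or rejected for having at least $2g$ members, in $O(k(|F|+g))$ time.
As $|S|<5k$, Lemma~\ref{lem:local} then lists $g^{O(k)}$ candidates for $Z$.
We evaluate each set $F\triangle Z$ in $O(k(|F|+g))$ time and split along the best close one, if any.
\end{proof}

A \emph{chip of order $i$} in $H$, for $0\le i<k$, is a connected set $X$ with
\[\lambda(X)=i\qquad\text{and}\qquad f(i)\le|X|\le\min(6g,\,|E(H)|/2).\]

\begin{lemma}\label{lem:chip}
Let $H$ be $6g$-unbreakable and have few bridges.
Then every chip of least order is a split, and if there is no chip, then $H$ is $g$-unbreakable.
\end{lemma}
\begin{proof}
Let $i\le k$, and suppose there is no chip of order less than $i$.
Consider a set $Y$ with $\lambda(Y)<i$ and $|Y|\le|\co Y|$.
It has fewer than $6g$ members and is a union of at most $\mu$ $\partial Y$-bridges.
None of them is a chip, so $|Y|<\mu f(i-1)=f(i)/2$.
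For $i<k$, Lemma~\ref{lem:balanced} with $h=f(i)/2$ now shows that chips of order $i$ are splits.
For $i=k$ we get that $H$ is $g$-unbreakable.
\end{proof}

\subsection{The algorithm}
\mlundo*
\begin{proof}
For $j=p,p-1,\dots,0$ we maintain a splitting of $H_j$ whose parts are $g$-unbreakable and have no chips.
Initially the only part is $H_p$.
All parts arise from $H_0$ by collapses, so they have few bridges.

To pass from $j$ to $j-1$, let $F=F_j$ and replace $e_F$ by $F$.
By Lemma~\ref{lem:uncross}(c) this gives a splitting of $H_{j-1}$.
The part $H$ containing $F$ arises from $H_{j-1}$ by collapsing sets disjoint from $F$.
So $F$ is well-linked and $g$-unbreakable in $H$, and the old part is $H/F$.
By Lemma~\ref{lem:uncross}(a), $\co F$ is $g$-unbreakable in $H$ as well.
We apply Lemma~\ref{lem:two}, and then split along chips of least order as long as there are any.
Splitting preserves $6g$-unbreakability, so by Lemma~\ref{lem:chip} these steps are valid and restore the invariant.

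To find the chips we use queues $Q_0,\dots,Q_{k-1}$ of hyperedges, shared by all parts, such that \emph{every chip of order $i$ contains a member of $Q_i$}.
When $F$ is restored, we put its members into all queues, and if $|\co F|<12g$ also the members of $\co F$.
This suffices: if $|\co F|\ge12g$, a chip of $H$ disjoint from $F$ would be a chip of $H/F$.
After every split we put the two new hyperedges into all queues.
This suffices because a chip avoiding them was already a chip before the split.

Take the least $i$ with $Q_i$ non-empty, and its first member $e$.
There is then no chip of order less than $i$.
Using Lemma~\ref{lem:local} with $U=\{e\}$, look for a chip of order $i$ containing $e$.
If there is one, split along it, and otherwise remove $e$ from $Q_i$.
Repeat until all queues are empty.

Each repetition takes $g^{O(k)}=k^{O(k^2)}$ time and either performs a split or removes a queue entry.
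All splits ever performed belong to the final splitting of $H_0$, so there are at most $|E(H_0)|$ of them.
Hence there are $O(kgL)$ queue entries in total.
The applications of Lemma~\ref{lem:two} take $k^{O(k^2)}L$ time together.
\end{proof}

\section{Gluing lean tree decompositions}\label{sec:glue}
The following lemma is used both here and in the next section.

\begin{lemma}\label{lem:restrict}
Let $(C,D)$ be a cut of $G$ with separator $S$.
Let $\Tc$ be a tree decomposition of $G$ with an edge $xy$ of adhesion $S$, such that the side of this edge containing $x$ is a $k$-lean decomposition $\Tc_C$ of $G\langle C,D\rangle$.
If $(A,B,t_1,t_2)$ is a witness for $\Tc$ with $t_1$ in $\Tc_C$, then $\ord(A\cup C,B\cap D)<|S|$.
\end{lemma}
\begin{proof}
Otherwise \eqref{eq:corner} shows that $(A\cap C,B\cup D)$ has order at most $\ell=\ord(A,B)$.
Its restriction $(A\cap C,(B\cap C)\cup S)$ is a cut of $G\langle C,D\rangle$.
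If $t_2$ is in $\Tc_C$, this cut forms a witness for $\Tc_C$ with $t_1$ and $t_2$.
If not, then $xy$ is on the $t_1$--$t_2$ path, so $|S|>\ell$ and the cut forms a witness with $t_1$ and $x$.
\end{proof}

\mlglue*
\begin{proof}
Let $S=C\cap D$.
Gluing leaves the old adhesions unchanged, so all adhesions have size $<k$.
Suppose that $(A,B,t_1,t_2)$ is a witness.
Since $(B,A,t_2,t_1)$ is one too, we may assume $|A\cap S|\le|B\cap S|$.
In case (a) the clique $S$ lies in one side, and so $S\subseteq B$.

First let $|S|<k$.
By symmetry assume that $t_1$ is in $\Tc_C$.
With $Z=(A\cap B)\setminus C$, the separator of $(A\cup C,B\cap D)$ is $Z\cup(B\cap S)$.
We show that it has at least $|S|$ vertices, contradicting Lemma~\ref{lem:restrict}.
In case (a) it contains $S$.
In case (b), partition $\co X$ into the hyperedges inside $A$ and the rest, which lie inside $B$.
The two borders are contained in $Z\cup(A\cap S)$ and $Z\cup(B\cap S)$, respectively.
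As $\co X$ is well-linked, one of these sets has at least $|S|$ vertices, and the second is at least as large as the first.

Now let $|S|\ge k$, so that we are in case (a), and let $z$ be the node formed from $x$ and $y$.
If $t_1\ne z$, say $t_1$ is in $\Tc_C$, then $(A\cap C,B\cap C)$ forms a witness for $\Tc_C$ with $t_1$ and $t_2$ if $t_2$ is a node of $\Tc_C$, and with $t_1$ and $x$ otherwise.
If $t_1=z$, then $S\subseteq B$ gives
\[|A\cap\beta(x)|+|A\cap\beta(y)|=|A\cap\beta(z)|+|A\cap S|>|A\cap B\cap C|+|A\cap B\cap D|.\]
By symmetry $|A\cap\beta(x)|>|A\cap B\cap C|$, and $(A\cap C,B\cap C,x,x)$ is a witness for $\Tc_C$.
\end{proof}

\section{Decomposing unbreakable graphs}\label{sec:lean}
As in~\cite{Kor25}, we compute one central bag and decompose the small pieces around it by a slow algorithm.

\subsection{Small graphs}
The slow algorithm is the refinement of Bellenbaum and Diestel~\cite{BD02}, with a bound on the number of steps in the spirit of~\cite{CKL21,Kor25}.

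\begin{lemma}\label{lem:slow}
A $k$-lean tree decomposition of an $n$-vertex graph can be computed in $(n+2)^{O(k)}$ time.
\end{lemma}
\begin{proof}
Start with a single bag.
We keep all adhesions smaller than $k$.
After each step we contract tree edges at which one bag contains the other, as long as there are any.
This only deletes bags and adhesions, and leaves at most $n+1$ nodes.

While there is a witness $(A,B,t_1,t_2)$, choose one that minimizes first the distance between $t_1$ and $t_2$, then the size of $S=A\cap B$, and then $\sum_{v\in S}d(v)$.
Here $d(v)$ is the distance from the $t_1$--$t_2$ path to the nearest node whose bag contains $v$.
It is found by trying all $t_1,t_2,S$ and all pairs of $(|S|+1)$-element subsets of the two bags.

\emph{The step.}
Root $T$ at $t_2$, let $C_t$ be the union of the bags in the subtree of $t$, and put
\[\beta^A(t)=(\beta(t)\cap A)\cup(S\cap C_t).\]
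This is a tree decomposition of $G[A]$ whose root bag contains $S$.
Its adhesion above $t$ is $(\sigma(t)\cap A)\cup(S\cap C_t)$.
Define $\beta^B$ symmetrically on a copy of $T$ rooted at $t_1$.
Joining the two roots gives the new decomposition of $G$; the joining edge has adhesion $S$.

\emph{Nothing grows.}
Let $Z=\beta(t)$, or let $Z=\sigma(t)$ with $t\ne t_2$.
Put $D=(V(G)\setminus C_t)\cup Z$, so that $(C_t,D)$ is a cut with separator $Z$ and $\beta(t_2)\subseteq D$.
The set $Z^A=(Z\cap A)\cup(S\cap C_t)$ that replaces $Z$ is the separator of $(A\cap C_t,B\cup D)$.
The cut $(A',B')=(A\cup C_t,B\cap D)$ has separator $S'=(S\cap D)\cup(B\cap Z)$.
If $|S'|\le|S|$, then $(A',B',t_1,t_2)$ is a witness.
So $|S'|\ge|S|$ by our choice, and \eqref{eq:corner} gives $|Z^A|\le|Z|$.
In particular the adhesions stay smaller than $k$.

\emph{Equality $|\beta^A(t)|=|\beta(t)|$ implies $\beta(t)\subseteq A$.}
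Take $Z=\beta(t)$ above, so that $|S'|=|S|$.
If $t\ne t_1$ were on the $t_1$--$t_2$ path, then $(A',B',t,t_2)$ would be a witness with closer nodes.
Hence all proper descendants of $t$ are farther from the path than $t$ is.
The vertices of $S\setminus S'$ occur only in the bags of such descendants, while $S'\setminus S\subseteq\beta(t)$.
Our third criterion thus forces $S'=S$, and so $B\cap\beta(t)\subseteq S$, as claimed.

\emph{Progress.}
The same statements hold with $A$ and $B$ exchanged.
Call a bag \emph{torn} if it lies in neither $A$ nor $B$.
A bag that is not torn is replaced by itself and a subset of $S$.
A torn bag of size $y$ is replaced by two smaller bags of total size at most $y+2|S|<y+2k$.
Some bag on the $t_1$--$t_2$ path is torn, since otherwise two consecutive bags would lie in $A$ and in $B$, and their adhesion in $S$.
So the largest size $x$ of a torn bag exceeds $|S|$.
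Let $n_j$ count the bags of size $j$, and consider the vector
\[\Big(\sum_t\max(|\beta(t)|-2k,\,0),\ n_{2k},\ n_{2k-1},\ \dots,\ n_0\Big).\]
If $x>2k$, its first entry decreases.
Otherwise $n_x$ decreases and no earlier entry increases.
The vector thus decreases lexicographically, and it takes only $(n+2)^{O(k)}$ values.
\end{proof}

\subsection{The central bag}
Fix $s>k$ and a graph $G$, and write $V=V(G)$.
A set $D\subseteq V$ is \emph{small} if $|N(D)|<k$ and $|N[D]|<s$.
The components of a small set are small.
A set $W$ is a \emph{core} if all components of $G-W$ are small; in particular, vertices outside a core have degree less than $s$.
A small set $D$ is \emph{overloaded} if
\begin{equation}\label{eq:over}
|D\cap W|>|N(D)\setminus W|,\qquad\text{or equivalently}\qquad|N[D]\cap W|>|N(D)|.
\end{equation}
From $N(A\setminus B)\subseteq A\cap B$ we get, for every cut $(A,B)$ of order $<k$ with $|A|<s$,
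\begin{equation}\label{eq:cutover}
|A\cap W|>\ord(A,B)\ \Longrightarrow\ A\setminus B\text{ is overloaded.}
\end{equation}

\begin{lemma}\label{lem:exchange}
If $W$ is a core and $D$ is an inclusion-minimal overloaded set, then $W'=(W\setminus D)\cup N(D)$ is a core with $|W'|<|W|$.
\end{lemma}
\begin{proof}
The size drops by \eqref{eq:over}.
Each component of $G-W'$ is a component of $G[D]$, or of $G[C\setminus N[D]]$ for a component $C$ of $G-W$.
So it suffices to show that $C\setminus N[D]$ has fewer than $k$ neighbors.
Apply \eqref{eq:corner} to the cuts $(N[D],V\setminus D)$ and $(V\setminus C,N[C])$, and call the two cuts on its left side $(A,B)$ and $(A',B')$.
We have $A=N[D]\setminus C$, so $|A\cap W|=|N[D]\cap W|>|N(D)|$.
If $\ord(A,B)<|N(D)|$, then by \eqref{eq:cutover} the set $A\setminus B\subseteq D$ is overloaded.
It has fewer neighbors than $D$, contradicting minimality.
Hence $\ord(A',B')\le|N(C)|<k$, and $B'\setminus A'=C\setminus N[D]$.
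\end{proof}

\begin{lemma}\label{lem:core}
A core with no overloaded set can be computed in $s^{O(k)}\|G\|$ time.
\end{lemma}
\begin{proof}
Start with $W=V$, stored as a Boolean array, and apply Lemma~\ref{lem:exchange} while possible.
There are at most $|V|$ exchanges, and we must find them quickly.

Let $D$ be a minimal overloaded set.
Each component of $G[D]$ meets $W$, or it could be dropped.
There are at most $k$ components, because any $k$ of them already form an overloaded set.
They cannot be divided into two non-empty groups without a common neighbor outside $W$: both sides of the first inequality in \eqref{eq:over} would be additive, and one group would be overloaded.
So, starting from any $v\in D$, we can discover $D$ by the search of Lemma~\ref{lem:local} with fewer than $k$ restarts, each at a neighbor of an already discovered vertex outside $W$.
There are at most $s^2$ options for each restart.
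Thus in $s^{O(k)}$ time we obtain a list that includes all minimal overloaded sets containing $v$.

Keep a queue of vertices, initially $V$, that meets every minimal overloaded set.
Compute the list for its first vertex $v$.
If no listed set is overloaded, remove $v$ from the queue.
If a listed set $D_0$ is overloaded, compute the lists for all vertices of $D_0$ and take a smallest overloaded subset $D$ of $D_0$ in them.
It is minimal, so we exchange along $D$, and we add $N[W\triangle W']$ to the queue.
A minimal overloaded set that avoids these vertices was one before the exchange as well, so the queue remains valid.
The vertices of $W\triangle W'\subseteq N[D]$ lie in $D$ or outside $W$, and so have degree less than $s$.
Hence each exchange adds at most $s^2$ entries to the queue, and the running time follows.
\end{proof}

\mllean*
\begin{proof}
If $|V|<3s$, use Lemma~\ref{lem:slow}.
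Otherwise take the core $W$ of Lemma~\ref{lem:core} as the root bag.
For each component $C$ of $G-W$, apply Lemma~\ref{lem:slow} to $G\langle N[C],V\setminus C\rangle$, which has fewer than $s$ vertices.
Attach the result $\Tc_C$ to the root by a node whose bag contains $N(C)$.
This takes $s^{O(k)}\|G\|$ time and gives a tree decomposition of $G$ with adhesions of size $<k$.

Suppose that $(A,B,t_1,t_2)$ is a witness.
By unbreakability and symmetry we may assume $|A|<s$.
By \eqref{eq:cutover}, $t_1$ is not the root, so it lies in some $\Tc_C$.
By Lemma~\ref{lem:restrict}, the cut $(A',B')=(A\cup N[C],B\setminus C)$ has order less than $|N(C)|<k$.
Since $|A'|<2s$, we have $|B'|>s$, and unbreakability gives $|A'|<s$.
But $N(C)\subseteq A'\cap W$, so \eqref{eq:cutover} yields an overloaded set, a contradiction.
\end{proof}

\end{document}
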